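# Non-convergence of Araki–Haag detectors in massive local relativistic QFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Araki–Haag detectors need not converge on states of bounded energy. We construct a Poincaré covariant Haag–Kastler theory in two-dimensional spacetime, with a unique vacuum and an isolated mass shell, in which a stable particle appears and disappears infinitely often during the evolution of a single state. On one unbounded set of times the response of every detector tends to zero. On another, the response of a detector for this particle stays away from zero. Time averaging does not restore convergence. The state has absolutely continuous energy-momentum spectrum, and its energy can be taken arbitrarily close to the three-particle threshold. The proof combines the construction of a weakly coupled model with infinitely many fields and an adiabatic scattering channel of the kind found by Yafaev.

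## 1. Introduction

Proofs of asymptotic completeness in $N$-body quantum mechanics rest on asymptotic observables which exist on *all* states. In local quantum field theory their role is played by the detectors of Araki and Haag,
$$C_t=\int h(x/t)\,(B^*B)(t,x)\,dx ,$$
where $B$ is almost local and annihilates the vacuum. These operators converge on scattering states [AH67], and they are bounded uniformly in $t$ on states of bounded energy [Bu90]. Their limit points define the particle content of an arbitrary state in the theory of particle weights [BPS91]. Whether the limit exists on every state of bounded energy is a long-standing question; see [Ha, Ch. VI], [DG12], [Dy14], [Kr24] and the survey [BD].

The published results are positive and partial. Dybalski and Gérard [DG12] proved convergence for a product of two detectors with disjoint velocity supports, provided the two annihilation operators together take the state to the vacuum. In [DG13] they treated longer products of momentum-dependent detectors under a similar condition. Kruse [Kr24] treated one detector on states $\Psi$ with absolutely continuous spectrum for which $B\Psi$ is a one-particle state. This essentially covers the region below the three-particle threshold. All these results use only the Haag–Kastler axioms and mass gaps.

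We prove that the general question has a negative answer. Theorem 2.2 gives a theory satisfying all assumptions of [DG12], and states with energy close to $3m$, on which a single detector has no limit, even weakly or after time averaging. Corollary 2.4 shows that the kinematical condition in [DG12] cannot be dropped, and that convergence also fails under the stronger spectrum condition of [DG13, Kr24].

The mechanism is the following. Our model has a field $\phi$ of mass $m$ and two families of fields $X_n,Y_n$, $n\in\mathbb Z$. To leading order the interaction is $\lambda\sum_n w(n)X_nY_n\phi$, with $w(n)=\langle n\rangle^{-2/3}$. The mass matrices of $X$ and $Y$ couple neighbouring values of $n$. Their quanta therefore drift to large $n$ at constant speed and become invisible to every fixed detector. We tune the masses so that an $X$ quantum lies exactly at the threshold for decay into $Y$ and $\phi$. Up to constants, its internal motion is then governed by the Friedrichs Hamiltonian
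$$\begin{pmatrix} v(t)& w(t)\langle\delta_0|\\ w(t)|\delta_0\rangle&-\partial_r^2\end{pmatrix}\quad\text{on }\mathbb C\oplus L^2(\mathbb R),$$
where $v$ is a small detuning. This operator has a bound state of size about $t^{4/9}$ and binding energy about $t^{-8/9}$. Since $t^{-8/9}\gg t^{-1}$, the bound state is followed adiabatically forever. The sign of $v$ decides whether it is a bare $X$ quantum or a loosely bound pair of $Y$ and $\phi$. Only in the second case is there a particle to detect, and we let $v$ change sign infinitely often. The exponent of $w$ meets two competing requirements: $\sum w(n)^2<\infty$ allows us to construct a local theory, and $\int w^{4/3}=\infty$ allows trapping.

Trapping in a bound state which becomes ever more shallow was discovered by Yafaev for Schrödinger operators with time-dependent or slowly decreasing potentials [Ya78, Ya79, Ya96]. Our task is to realize it in a strictly local relativistic theory with a mass gap. Here the internal variable $n$ supplies the slow decay. As in [DG12], we reduce the dynamics to a dispersive Schrödinger equation with an error term.

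The model has infinitely many fields and couplings which are not summable. We construct it from a dimension-free Hessian bound for the logarithm of the ground state. Such bounds go back to [BL76, Sj93], and they were used to isolate one-particle spectrum in [MM05]. Our treatment of the ultraviolet singularity is modelled on flow equation methods for the sine-Gordon field [BK87, BB21, GM24], with Euclidean time as the flow parameter.

The example lives in one space dimension, and it violates the compactness condition of [HS65]. We make no claim about higher dimensions or about theories satisfying a phase space condition.

Section 2 states the results and Section 3 constructs the model. Section 4 collects estimates on fields of large index $n$. Section 5 reduces the dynamics to a dispersive system, which is solved asymptotically in Section 6. The results are proved in Section 7. Appendix A contains the Hessian bound.

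## 2. Framework and results

### 2.1. Nets of local observables

By a *massive theory* we mean an isotonous, local net of von Neumann algebras $\mathcal O\mapsto\mathfrak A(\mathcal O)$ on a Hilbert space $\mathcal H$, covariant under translations $U(t,x)=e^{i(tH-xP)}$, with a unique and cyclic vacuum $\Omega$ and
$$\operatorname{Sp}U=\{0\}\cup H_m\cup G_\mu,\qquad 0<m<\mu\le 2m. \tag{2.1}$$
Here $H_m$ is the hyperboloid of mass $m$, and $G_\mu$ is the set of forward vectors of mass at least $\mu$. These are the assumptions of [DG12]. We work in one space dimension.

We write $B(t,x)=U(t,x)BU(t,x)^*$, $B(x)=B(0,x)$, $1_E=1_{[0,E]}(H)$, $\mathcal H_E=1_E\mathcal H$ and $\mathcal H_c=\bigcup_E\mathcal H_E$. The projection onto the mass shell is $\Pi$, and $\omega_m(k)=(k^2+m^2)^{1/2}$.

### 2.2. Relevant classes of observables

An operator is *almost local* if it is approximated in norm, up to $O(r^{-\infty})$, by operators localized in double cones of radius $r$. Its *energy-momentum transfer* $\operatorname{supp}\hat B$ is the support of the Fourier transform of $B(t,x)$. As in [DG12], $\mathcal L_0$ is the span of the operators which are smooth in norm under translations, are almost local with all derivatives, and have compact transfer disjoint from the closed forward cone.

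For $B\in\mathcal L_0$ we have $B\Omega=0$ and Buchholz's bound ([Bu90], [DG12, Sect. 3])
$$\int\|B(x)\Psi\|^2dx\le C_{B,E}\|\Psi\|^2,\qquad\Psi\in\mathcal H_E. \tag{2.2}$$
For $h\in C_0^\infty(\mathbb R)$ we set $C_t(B,h)=\int h(x/t)(B^*B)(t,x)\,dx$.

**Definition 2.1.** Let $B\in\mathcal L_0$. We call $B^*$ a *creation operator* if $(-\operatorname{supp}\hat B)\cap\operatorname{Sp}U\subset H_m$. It is *sensitive at rest* if moreover $\int(B^*\Omega|B^*(x)\Omega)\,dx>0$.

The last condition says that the wave function of $B^*\Omega$ does not vanish at zero momentum. Such operators exist by Lemma 4.4.

### 2.3. Results

Let $T_\pm=\{t>e:\ \pm\sin\log\log t\ge 1/2\}$.

**Theorem 2.2.** *For every $\epsilon>0$ there is a Poincaré covariant massive theory, with $\mu\ge(2-\epsilon)m$, which has the following property. Let $B_1^*$ be any creation operator sensitive at rest, and let $0\le h_1\in C_0^\infty(\mathbb R)$ with $h_1(0)>0$. Then there is a unit vector $\Psi$, with absolutely continuous energy-momentum distribution and energy in $[(3-\epsilon)m,(3+\epsilon)m]$, such that:*

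1. *$\|C_t(B,h)\Psi\|\to0$ as $t\to\infty$ in $T_-$, for all $B\in\mathcal L_0$ and $h\in C_0^\infty(\mathbb R)$;*
2. *$\liminf(\Psi|C_t(B_1,h_1)\Psi)>0$ as $t\to\infty$ in $T_+$.*

**Remark 2.3.** Both sets $T_\pm$ contain intervals $[T,T^8]$ with $T$ arbitrarily large. Hence ordinary and logarithmic time averages fail to converge too. The particle content of $\Psi$ in the sense of [BPS91] is trivial for some limit points and non-trivial for others. By (2.2), the vectors in $\mathcal H_{4m}$ on which $C_t(B_1,h_1)$ converges weakly form a closed subspace. For $\epsilon\le1$ this subspace is proper, so convergence fails on an open dense subset of $\mathcal H_{4m}$.

**Corollary 2.4.**

1. *There are a massive theory, creation operators $B_1^*,B_2^*$, functions $h_1,h_2$ with disjoint supports, and a vector of bounded energy on which $C_t(B_1,h_1)C_t(B_2,h_2)$ has no weak limit.*
2. *There are a massive theory with $\mu=2m$, a creation operator $B^*$, a function $h$, and a vector of bounded energy on which $C_t(B,h)$ has no weak limit.*

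## 3. Construction of the model

### 3.1. Definition and properties

Let $\ell^2=\ell^2(\mathbb Z)$. We call $n\in\mathbb Z$ the *flavour* and denote the dual variable by $\nu$, so that $n=i\partial_\nu$. The field $\Phi=(\phi,Y,X)$ has test functions in $\mathfrak h=L^2(\mathbb R;\mathfrak k)$, where $\mathfrak k=\mathbb R\oplus\ell^2\oplus\ell^2$. The letter $\Xi$ stands for $X$ or $Y$. Fields are complex linear, and $f\cdot f'$ is the bilinear scalar product. With $\langle y\rangle=(1+y^2)^{1/2}$ and $L(y)=\log\log\sqrt{9+y^2}$, put
$$w(y)=\langle y\rangle^{-2/3},\qquad v(y)=\langle y\rangle^{-8/9}L(y)\sin L(y),\qquad a_n=\langle n\rangle^{-1/8}.$$
We also write $w,v$ for the operators $w(n),v(n)$, and $w_n=w(n)$. For $0<\delta\le10^{-2}$ and $m'\in[0.9,1.1]$ let
$$M_Y=2+\delta(1+\cos\nu),\qquad M_X=M_Y+m',\qquad \omega_\Xi=(D_x^2+M_\Xi^2)^{1/2}.$$
The free one-particle energy $\omega$ is defined by $\omega^2=(D_x^2+1)\oplus\omega_Y^2\oplus(\omega_X^2+v)$. Since $|v|\le1$, we have $\omega\ge2$ on the last two summands.

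By solving a Vandermonde system, choose $\mathsf s(y)=\sum_{l=1}^5c_l\sin(ly/100)$ with $\mathsf s(y)=y+O(y^{11})$. The interaction density is
$$\lambda\sum_n a_n^{-2}:\!\mathsf s(a_nX_n)\,\mathsf s(a_nY_n)\,\mathsf s(w_n\phi)\!:\,. \tag{3.1}$$
It is invariant under changing the signs of any two of the three components.

Fix an even $0\le\eta\in C_0^\infty(\mathbb R)$ with integral one, and let $\eta_K(x)=K\eta(Kx)$. For $f\in L^2(\mathbb R;\ell^2)$ and $\mathsf d\in\ell^2$ define
$$|f|_b=\|\langle x\rangle\langle n\rangle^{-b}f\|,\qquad |\mathsf d|_b=\|\langle n\rangle^{-b}\mathsf d\|,$$
$$Q_{\Xi,K}(f)=\int\Xi\big(\eta_K(\cdot-x)\otimes f(x)\big)\,\phi\big(\eta_K(\cdot-x)\big)\,dx .$$
Fields without a time argument are taken at time zero.

**Theorem 3.1.** *For small $\lambda>0$ one can choose $m'$ so that (3.1) defines a Wightman theory. Its fields generate a Poincaré covariant local net with a unique and cyclic vacuum. With $\epsilon_0=O(\lambda)$, the following hold.*

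1. *$\operatorname{Sp}U\subset\{0\}\cup H_m\cup G_\mu$, where $m=m'$, $|m-1|\le\epsilon_0$ and $\mu=2-2\epsilon_0$. The vectors $\Pi\phi(f)\Omega$ are dense in $\Pi\mathcal H$, and $\|\Pi\phi(f)\Omega\|^2=Z(f|(2\omega_m)^{-1}f)$ with $Z>0$.*
2. *$\|\Phi(f)(H+1)^{-1/2}\|+\|H^{1/2}\Phi(f)\Omega\|\le C\|f\|$.*
3. *For Schwartz test functions, $[\Phi(f),\Phi(f')]=0$ and $[[H,\Xi(f)],\Phi(f')]=-f\cdot f'$ as forms on $\mathcal H_c$.*
4. *The form $I_\Xi(f)=[H,[H,\Xi(f)]]-\Xi(\omega_\Xi^2f)$ satisfies $\|I_\Xi(f)1_E\|\le C_E|f|_{2/3}$. Moreover*
$$\limsup_{K\to\infty}\big\|1_E\big(I_X(f)-X(vf)-\lambda Q_{Y,K}(wf)\big)1_E\big\|\le C_E|f|_{4/3},$$
*and the same bound holds for $I_Y(f)-\lambda Q_{X,K}(wf)$.*

### 3.2. Estimates with cutoffs

Let $\mathbb P_0$ be the Gaussian measure with covariance $(-\partial_t^2+\omega^2)^{-1}$. For compactly supported $g:\mathbb R^2\to[0,1]$, let $V_K(g)$ be the integral of (3.1) against $g$, with the sum restricted to $|n|\le K$ and $\Phi$ replaced by its spatial mollification $\Phi_K=\eta_K*\Phi$. Let $\mathbb P_{K,g}$ be the probability measure proportional to $e^{-V_K(g)}\mathbb P_0$.

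The potential is a superposition of Wick exponentials $:\!e^{i\Phi(\alpha)}\!:$ with $\alpha=\eta_K(\cdot-x)\otimes\mathsf a$ and $|\mathsf a|\le1$. For any such $\alpha$,
$$\|e^{-r\omega}\alpha\|^2\le\frac{|\mathsf a|^2}{2\pi}\int e^{-r(1+|p|)}dp=\frac{|\mathsf a|^2e^{-r}}{\pi r}.$$
The integral of $(\alpha\cdot f)^2$ against the absolute value of the coefficients is at most
$$C\lambda\sum_n a_n^{-2}\big(w_n^2\|f_\phi\|^2+a_n^2\|f_{Y,n}\|^2+a_n^2\|f_{X,n}\|^2\big)\le C\lambda\|f\|^2,$$
because $\sum w_n^2a_n^{-2}<\infty$. These are the hypotheses of Proposition A.1.

That proposition is stated in finite dimensions. To apply it, replace $\omega$ by $\lceil l\omega\rceil/l$, which has an eigenbasis, and project the vectors $\alpha$ onto finitely many eigenvectors, each lying in one of the three components. The hypotheses are preserved, and the field is free on the complement. Drive all these processes by the same noise. For fixed $K$ and $g$, the potential is bounded, and the fields and Wick exponentials converge in every $L^p$ as this auxiliary approximation is removed. The fields converge uniformly over unit test functions. We always remove this approximation first.

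By (A.1) and Proposition A.1(1), the field is a function of white noise whose derivative at time $t$ with respect to the noise at time $r\le t$ has norm at most $e^{-(t-r)/2}$. Its mean vanishes by symmetry. Gaussian concentration gives, for real $F\in L^2(\mathbb R^2;\mathfrak k)$ and $f\in\mathfrak h$,
$$\mathbb E\,e^{\Phi(F)}\le e^{2\|F\|^2},\qquad \mathbb E\,e^{\Phi(t,f)}\le e^{\|f\|^2/2}. \tag{3.2}$$
Let $\mathcal F$ be a product of smeared fields at times $\ge0$, and let $\mathcal G$ depend on times $\le-R$. The Clark–Ocone formula for $\mathcal F$ gives
$$|\operatorname{Cov}(\mathcal F,\mathcal G)|\le C_{\mathcal F}\,e^{-R/2}\|\mathcal G\|_2 . \tag{3.3}$$
Here $C_{\mathcal F}$ depends only on the number of factors and the $L^2$ norms of the test functions. All constants are uniform in $K,g,m'$.

### 3.3. Removal of the cutoffs

**Lemma 3.2.** *There is a Euclidean invariant, reflection positive measure $\mathbb P$ satisfying (3.2) and (3.3), whose moments are continuous in $m'$. These moments are limits of those of time-translation invariant measures $\mathbb P_j$, with cutoffs $K_j\to\infty$ and $g_j=1_{\{|x|\le j\}}$. For every polynomial $\mathcal F$ in compactly smeared fields, the functionals $f\mapsto\mathbb E_j[\phi(0,f)\mathcal F]$ converge in norm.*

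*Proof.* Uniformly in the cutoffs, the free covariance matrices $C^\phi(z),C^Y(z),C^X(z)$ of the mollified fields have norm at most
$$\mathsf G(z)=Ce^{-|z|/2}+(2\pi)^{-1}\log_+|z|^{-1}.$$
The three components are independent under $\mathbb P_0$. So the covariance of the terms $n$ and $n'$ of (3.1) at separation $z$ is at most
$$Cw_nw_{n'}|C^X_{nn'}(z)|\,|C^Y_{nn'}(z)|\,\mathsf G(z)e^{\mathsf G(z)}.$$
Schur's test bounds the sum over $n,n'$ by $C(\sum w_n^2)\mathsf G^3e^{\mathsf G}$, which is integrable. Thus $\mathbb E_0V_K(g)^2\le C\|g\|^2$, and the tails in $n$ are uniformly small. By dominated convergence, $V_K(g)$ has a limit $V(g)$ in $L^2(\mathbb P_0)$, uniformly in $m'$. Its Wiener chaos kernels are those of the local density (3.1), so it is covariant under Euclidean motions.

By Proposition A.1(3) and Jensen's inequality, the densities of $\mathbb P_{K,g}$ are bounded in $L^4(\mathbb P_0)$ by $Ce^{C\|g\|^2}$. They therefore converge in $L^2(\mathbb P_0)$ to the density of a measure $\mathbb P_g$. The same bounds give
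$$\mathbb P_{K,g}(|V_K(g')|>y)\le Ce^{C\|g\|^2+C\|g'\|^2-2y},$$
so the $L^2(\mathbb P_{K,g})$ norm of $V_K(g')$ is at most $C(1+\|g\|^2+\|g'\|^2)$. This persists for $K=\infty$.

We have $\partial_y\mathbb E_{g+yg'}\mathcal F=-\operatorname{Cov}(\mathcal F,V(g'))$. By Euclidean covariance, (3.3) holds for $\mathbb P_g$ in every direction. Suppose $g=1$ on the disc of radius $R$. Pass from the indicator of this disc to $g$ by adding pieces supported in unit squares, in order of their distance from the origin. A piece at distance $r$ changes $\mathbb E\mathcal F$ by $O(r^2e^{-r/2})$. Hence the moments converge as $R\to\infty$, uniformly in $m'$, to a limit independent of the choice of $g$. By (3.2) they determine a measure $\mathbb P$, which is therefore Euclidean invariant. It is reflection positive because $\mathbb P_g$ is so for reflection symmetric $g$.

For $g=1_{\{|t|\le T,\,|x|\le j\}}$ we may instead add time slabs, which uses (3.3) only in the time direction. So the limit $T\to\infty$ exists uniformly in $K$. A diagonal sequence gives the $\mathbb P_j$.

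Finally, multiply $\mathcal F$ by $\phi(F)$, where $\|F\|\le1$ and $F$ is supported in $|t|\le1$. The auxiliary limit and the limits in $K$ and $T$ are uniform in $F$. So is the limit in $j$: the argument above applies to the part of $F$ in $|x|\le R$, and the rest contributes $O(e^{-R/2})$ by (3.3) in the spatial direction. Sharp-time fields are included, since (3.4) below gives $\mathbb E_j|\Phi(t,f)-\Phi(0,f)|^2\le|t|\,\|f\|^2$. $\square$

### 3.4. Proof of Theorem 3.1

We use the reconstruction theorem in the form of [GJ, Sect. 6.1 and Ch. 19]; see also [DF77]. It applies to a Euclidean invariant, reflection positive, clustering measure with the bound (3.2) and a locally integrable two-point function. The last property follows here from (3.2) and the Källén–Lehmann representation. The theorem yields Wightman fields with a unique vacuum. The real smeared fields are essentially self-adjoint and generate a local, Poincaré covariant net for which $\Omega$ is cyclic. The proofs involve finitely many smeared fields at a time and do not depend on the number of components.

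Polynomials in the fields at positive times give a core which is invariant under $H$ and $e^{-tH}$. On this core, matrix elements of powers of $H$ and of time-zero polynomials are moments of $\mathbb P$. Inequalities between them may thus be proved for $\mathbb P_j$.

For $\mathbb P_j$, the Hilbert space is $L^2$ of the time-zero law, which is proportional to $\exp(-\varphi\cdot\omega\varphi-2\mathsf u)$. The Hamiltonian is $H=-\frac12\Delta+(\omega\varphi+\nabla\mathsf u)\cdot\nabla$. By Proposition A.1, $W=\nabla^2\mathsf u$ satisfies $\|W\|\le\epsilon_0=C\lambda$. We have
$$(\psi|H\psi)=\tfrac12\mathbb E\|\nabla\psi\|^2,\qquad\nabla H=(H+\omega+W)\nabla. \tag{3.4}$$
Since $\omega+W\ge\omega/2\ge1/2$, the Bakry–Émery theorem [BE85] gives a logarithmic Sobolev inequality and $\|e^{-2H}\|_{L^2\to L^4}\le1$. The Brascamp–Lieb inequality [BL76] gives $\operatorname{Var}\psi\le\mathbb E\|\omega^{-1/2}\nabla\psi\|^2$.

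*Part (2).* The first bound follows from the logarithmic Sobolev inequality, the entropy inequality and (3.2). The second follows from (3.4).

*Part (1).* By (3.4),
$$\|H\psi\|^2=\tfrac12(\nabla\psi|(H+\omega+W)\nabla\psi).$$
This first shows that $H\ge1-\epsilon_0$ on $\Omega^\perp$. Insert this gap on the right, and use $\omega\ge2$ on the components $X,Y$. Since $\frac12f\cdot\mathbb E\nabla_\phi\psi=(\phi(f)\Omega|H\psi)$ for real $f$, we obtain
$$\|H\psi\|^2\ge\mu(\psi|H\psi)-2\sup_{\|f\|=1}|(\phi(f)\Omega|H\psi)|^2 .$$
This passes to the limit by the last assertion of Lemma 3.2. Consequently the vectors $1_{(0,\mu)}(H)\phi(f)\Omega$ are dense in the range of $1_{(0,\mu)}(H)$. In particular $P$ has simple spectrum there.

Two distinct masses below $\mu$ in the support of the Källén–Lehmann measure of $\phi$ would give multiplicity at least two at small momenta. So there is at most one such mass $m$. There is one, and $m\le1+\epsilon_0$, because
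$$(\phi(f)\Omega|H\phi(f)\Omega)=\tfrac12\|f\|^2,\qquad\|H\phi(f)\Omega\|^2\le\tfrac12(f|(\omega+\epsilon_0)f)$$
and $f$ may have arbitrarily small momenta. Lorentz covariance now gives (1), except for the equality $m=m'$.

The Källén–Lehmann measure is weakly continuous in $m'$, so its isolated atom $m$ is continuous in $m'$. The map $m'\mapsto m$ sends $[1-\epsilon_0,1+\epsilon_0]$ into itself. We choose a fixed point.

*Part (4).* Let $\mathsf a(x)\in\mathfrak k_{\mathbb C}$ with $|\mathsf a(x)|\le1/4$. A product of four Wick exponentials equals a single one times the exponential of the mutual covariances. By Proposition A.1(2), its expectation at time zero is at most $C\exp\big(\frac1{16}\sum_{i<l}\mathsf G(0,x_i-x_l)\big)$. This function is locally square integrable. Summing over unit intervals, we get
$$\Big\|\int\theta(x):\!e^{i\mathsf a(x)\cdot\Phi_K(x)}\!:dx\Big\|_{L^4}\le C\|\langle x\rangle\theta\|. \tag{3.5}$$
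Cauchy's estimate in $\mathsf a$ gives $\|Q_{\Xi,K}(f)\|_{L^4}\le C|f|_0$.

By (3.5), the function
$$(z_1,z_2)\mapsto\int\theta:\!\mathsf s'(z_1X_{K,n})\,\mathsf s(z_1Y_{K,n})\,\mathsf s(z_2\phi_K)\!:dx$$
is analytic and bounded in $L^4$ for $|z_1|,|z_2|\le2$. By the choice of $\mathsf s$, it equals $z_1z_2\int\theta\,Y_{K,n}\phi_K\,dx$ up to an error of size $C|z_1z_2|(|z_1|^{10}+|z_2|^{10})\|\langle x\rangle\theta\|$ for $|z_1|,|z_2|\le1$.

With cutoffs, $I_X(f)-X(vf)$ is the derivative of the potential in the direction $f$. Let $f^{(j)}\to f$ denote $\eta_{K_j}*f$ restricted to $|n|\le K_j$ and $|x|\le j$. Taking $(z_1,z_2)=(a_n,w_n)$, we find
$$\|I_X(f)-X(vf)-\lambda Q_{Y,K_j}(wf^{(j)})\|_{L^4}\le C\sum_nw_na_n^{10}\|\langle x\rangle f_n\|\le C|f|_{4/3}.$$
The last step uses $\langle n\rangle^{4/3}w_na_n^{10}=\langle n\rangle^{-7/12}\in\ell^2$. The argument for $I_Y$ is the same. In particular $\|I_\Xi(f)\|_{L^4}\le C|f|_{2/3}$.

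The quadratic polynomial $Q_{\Xi,K}(f)-Q_{\Xi,K'}(f)$ and its gradient have mean zero by symmetry. Two applications of the Brascamp–Lieb inequality bound its $L^2$ norm by a constant times its Gaussian $L^2$ norm, which tends to zero as $K,K'\to\infty$. So $K_j$ may be replaced by a fixed large $K$. Hölder's inequality and the bound on $e^{-2H}$ turn these $L^p$ estimates into operator estimates, which pass to the limit and give (4).

*Part (3).* These relations hold with cutoffs. We have just bounded $t\mapsto e^{itH}\Xi(f)e^{-itH}e^{-2H}$ and its second derivative, so its first derivative is bounded too. Thus $\|H\Xi(f)e^{-3H}\|$ is bounded uniformly in $j$. The spectral measures of the vectors involved converge weakly, so the relations pass to the limit. $\square$

To obtain equality in (2.1), we tensor this theory with a generalized free field whose mass distribution is Lebesgue measure on $[\mu,2\mu]$. We regard it as a further component of $\Phi$. Statements (1)–(4) remain valid. From now on $\epsilon_0\le10^{-2}$.

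## 4. Preparations

### 4.1. Positive and negative frequency parts

Define
$$\Xi^\pm(f)=\tfrac12\big(\Xi(f)\pm[H,\Xi(\omega_\Xi^{-1}f)]\big).$$
Then $\Xi^+(f)^*=\Xi^-(\bar f)$, $\|1_E\Xi^\pm(f)1_E\|\le C_E\|f\|$, and
$$[H,\Xi^\pm(f)]=\pm\Xi^\pm(\omega_\Xi f)\pm\tfrac12I_\Xi(\omega_\Xi^{-1}f). \tag{4.1}$$
All derivatives of the symbol $\omega_\Xi(p,\nu)$ are bounded. Hence $e^{it\omega_\Xi}$ has norm $O(\langle t\rangle^2)$ with respect to $|\cdot|_{2/3}$, and
$$|\omega_\Xi^{-1}e^{-s\omega_\Xi}f|_{2/3}\le C\langle s\rangle^2e^{-s\inf\omega_\Xi}|\langle D_x\rangle^{-1}f|_{2/3},\qquad s\ge0.$$

**Lemma 4.1.** *If $E'+\inf\omega_\Xi>E$, then*
$$\|(H+1)^{3/4}1_{[E',\infty)}(H)\,\Xi^-(f)1_E\|\le C|\langle D_x\rangle^{-1}f|_{2/3}.$$

*Proof.* Differentiate $e^{-sH}\Xi^-(e^{-s\omega_\Xi}f)e^{sH}1_E$ in $s$, against a vector of bounded energy at least $E'$. The boundary term at infinity vanishes, and (4.1) gives
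$$1_{[E',\infty)}(H)\Xi^-(f)1_E=-\tfrac12\int_0^\infty1_{[E',\infty)}(H)e^{-sH}I_\Xi(\omega_\Xi^{-1}e^{-s\omega_\Xi}f)e^{sH}1_E\,ds.$$
Use Theorem 3.1(4). The factor $(H+1)^{3/4}$ costs only $C(1+s^{-3/4})$. $\square$

So $\Xi^\pm(f)$ are operators on $\mathcal H_c$, and $\Xi^-(f)\Omega=O(|f|_{2/3})$. Integrating (4.1) in real time gives
$$\big\|\big(e^{itH}\Xi^\pm(f)e^{-itH}-\Xi^\pm(e^{\pm it\omega_\Xi}f)\big)1_E\big\|\le C_E\langle t\rangle^3|f|_{2/3}. \tag{4.2}$$
Together with Theorem 3.1(3), this implies for $\sigma_1\in C_0^\infty(\mathbb R)$ that
$$\begin{aligned}\sigma_1(H)X^+(f)\Omega&=X(\sigma_1(\omega_X)f)\Omega+O(|f|_{2/3}),\\ (X(f)\Omega|X(f')\Omega)&=(f|(2\omega_X)^{-1}f')+O(|f|_{2/3}\|f'\|).\end{aligned} \tag{4.3}$$

Between vectors of bounded energy only bounded momenta contribute. There we use the pointlike forms $\phi(x)$, $\Xi^\pm(x,\mathsf d)$ and $I_\Xi(x,\mathsf d)$. They coincide with the fields smeared with $\theta(\cdot-x)$, or $\theta(\cdot-x)\otimes\mathsf d$, where $\theta\in\mathcal S(\mathbb R)$ and $\int e^{-ipy}\theta(y)dy=1$ on a large interval.

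Put $E_1=13/4$. Fix a real $\sigma\in C_0^\infty((0,E_1))$ equal to one on $[5/2,16/5]$. Fix a smooth $0\le\zeta\le1$ with $\zeta(k)=1$ for $\omega_m(k)\le4/3$ and $\zeta(k)=0$ for $\omega_m(k)\ge3/2$. Set $\psi_0(x)=\zeta(P)\Pi\phi(x)\Omega$.

**Lemma 4.2.** *For $\mathsf d\in\ell^2$ and unit vectors $\psi\in\mathcal H_{3/2}$,*
$$1_{E_1}\big\{I_X(0,\mathsf d)\Omega-X^+(0,v\mathsf d)\Omega-\lambda Y^+(0,w\mathsf d)\psi_0(0)\big\}=O(|\mathsf d|_{4/3}),$$
$$1_{E_1}\big\{I_Y(0,\mathsf d)\psi-\lambda(\Omega|\phi(0)\psi)\,X^+(0,w\mathsf d)\Omega\big\}=O(|\mathsf d|_{4/3}).$$

*Proof.* Take $f=\theta\otimes\mathsf d$ in Theorem 3.1(4), and let $\Psi\in\mathcal H_{E_1}$ be a unit vector. Between $\psi$ and $\Psi$, momentum conservation replaces $Q_{\Xi,K}(wf)$ by $\Xi(f_K)\phi(\eta_K)$, where $f_K=\eta_K\otimes w\mathsf d$. Since $\Xi^-$ commutes with $\phi$,
$$(\psi|\Xi(f_K)\phi(\eta_K)\Psi)=(\phi(\eta_K)\psi|\Xi^-(f_K)\Psi)+(\Xi^-(\bar f_K)\psi|\phi(\eta_K)\Psi).$$
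Uniformly in $K$ we have $|\langle D_x\rangle^{-1}f_K|_{2/3}\le C|\mathsf d|_{4/3}$ and $\|(H+1)^{-3/4}\phi(\eta_K)1_{E_1}\|\le C$. For the latter, note that the energy shell $[2^l,2^{l+1}]$ involves only momenta $O(2^l)$ of $\eta_K$, and that this part of $\eta_K$ has norm $O(2^{l/2})$.

We apply Lemma 4.1 three times, each time with error $O(|\mathsf d|_{4/3})$.

- With $(E,E')=(3/2,0)$, it removes the second term.
- For $\Xi=X$, with $(E,E')=(E_1,1/2)$, it inserts the projection onto $\Omega$ in the first term.
- For $\Xi=Y$ and $\psi=\Omega$, with $(E,E')=(E_1,4/3)$, it replaces $\phi(\eta_K)\Omega$ by $\zeta(P)\Pi\phi(\eta_K)\Omega$. Indeed, their difference has energy at least $4/3$.

Finally, $X^-(vf)\Omega=O(|\mathsf d|_{4/3})$. Let $K\to\infty$ and take adjoints. $\square$

### 4.2. Almost local operators

Call an operator *regular* if it lies in $\mathcal L_0$ or $\mathcal L_0^*$, or if it equals $\Phi(F)$ for some $F\in\mathcal S(\mathbb R^2;\mathfrak k_{\mathbb C})$ with compact Fourier support. Regular operators map each $\mathcal H_E$ boundedly into some $\mathcal H_{E'}$. Locality and Theorem 3.1(2) give
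$$\|[A,A'(t,x)]1_E\|\le C_N\langle t\rangle^N\langle x\rangle^{-N}, \tag{4.4}$$
with constants controlled by Schwartz seminorms when the Fourier supports stay in a fixed compact set.

Between vectors of bounded energy, we may smear $\Xi^+(0,\mathsf d)$ and $I_\Xi(0,\mathsf d)$ with a fixed spacetime function whose Fourier transform is one on a large ball. This turns them into regular operators with seminorms $O(\|\mathsf d\|)$. We write $\mathbf Y(x,\mathsf d)$ for the regular version of $Y^+(x,\mathsf d)$.

**Lemma 4.3.** *Let $A_r(\mathsf d)$ be linear in $\mathsf d$. Suppose it is a finite sum of products of at most two regular operators, each placed at $0$ or $r$, with bounds $O(\|\mathsf d\|)$ uniform in $r$. Suppose $\Theta_r(\mathsf d)=\sigma(H)A_r(\mathsf d)\Omega$ satisfies $\|\Theta_r(\mathsf d)\|\le\|\mathsf T\mathsf d\|$ for some operator $\mathsf T$ on $\ell^2$. Then for all $R\ge1$, uniformly in $r$,*
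$$\Big\|\int U(0,x)\Theta_r(f(x))\,dx\Big\|\le CR^{1/2}\|\mathsf Tf\|+C_NR^{-N}\|f\|.$$

*Proof.* The factor $\sigma(H)$ amounts to smearing $A_r(\mathsf d)$ in time. The smeared operator has positive energy transfer, so its adjoint annihilates $\Omega$. Scalar products of the vectors $\Theta_r$ are therefore vacuum expectations of commutators. By (4.4),
$$|(\Theta_r(\mathsf d)|U(0,x)\Theta_r(\mathsf d'))|\le C_N\|\mathsf d\|\|\mathsf d'\|\sum_{l=-1}^1\langle x+lr\rangle^{-N}. \tag{4.5}$$
Within distance $R$ of $0,\pm r$ use the bound $\|\mathsf T\mathsf d\|\|\mathsf T\mathsf d'\|$ instead, and apply Schur's test. $\square$

**Lemma 4.4.** *Every creation operator satisfies $B^*\Omega=F_B(P)\Pi\phi(0)\Omega$ with $F_B\in C_0^\infty(\mathbb R)$, and it is sensitive at rest if and only if $F_B(0)\ne0$. There is a creation operator $B_0^*$ with $F_{B_0}=\zeta$.*

*Proof.* The function $F_B$ exists by Theorem 3.1(1). Up to a smooth nonzero factor, it is the Fourier transform of $(\Omega|\phi(x)B^*\Omega)$. Here $\phi$ may be replaced by a regular operator of negative energy transfer, so this function decays rapidly by (4.4). Thus $F_B$ is smooth.

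By cyclicity of $\Omega$, smearing a suitable local operator gives some $F_B\neq0$. A boost moves a point where $F_B\ne0$ to any prescribed momentum. Spatial smearing multiplies $F_B$ by an arbitrary test function, and a partition of unity gives $B_0$. $\square$

### 4.3. Fields of large flavour are invisible

Call a sequence $f_j$ *escaping* if $\sup_j|f_j|_0<\infty$ and $|f_j|_{2/3}\to0$. It then tends weakly to zero, and $e^{it\omega_X}f_j$ is escaping for each $t$.

**Lemma 4.5.** *If $f_j$ is escaping and $B\in\mathcal L_0$, then $BX(f_j)\Omega\to0$.*

*Proof.* Let $\mathcal D$ be the dense space of polynomials in regular fields $\Phi(F)$ applied to $\Omega$. By (4.2) and Theorem 3.1(3), $[X^-(f_j),\Phi(F)]$ tends to zero between fixed energy cutoffs. By Lemma 4.1 and induction on the degree, $X^-(f_j)\psi\to0$ for $\psi\in\mathcal D$.

Let $f_j'$ be a second escaping sequence, and fix $t$. The vectors $X(t,f_j)X(f'_j)\Omega$ are bounded by Theorem 3.1(2). Test them against $\psi\in\mathcal D$. By (4.2) and the preceding paragraph, we may replace $X(t,f_j)$ by $X^-(e^{-it\omega_X}f_j)$ and commute it to the right. The commutator is a number. Hence the components of these vectors orthogonal to $\Omega$ tend weakly to zero.

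Now let $A$ be local with $(\Omega|A\Omega)=0$, and let the $f_j$ be supported in a fixed interval. The functions
$$(t,y)\mapsto\big(U(t,y)X(f_j)\Omega\,\big|\,AX(f_j')\Omega\big)$$
are bounded and equicontinuous by Theorem 3.1(2). By the spectrum condition they are boundary values of bounded analytic functions on a tube, and so is any locally uniform limit. For $(t,y)$ far spacelike, the translated field commutes with $A$, and the functions tend to zero by the preceding paragraph. So every limit vanishes on an open set, hence everywhere.

Thus $(X(f_j)\Omega|AX(f'_j)\Omega)\to0$. The support restriction is removed using the bound on $|f_j|_0$. By norm approximation the conclusion extends to $A=B^*B$. $\square$

## 5. Reduction to a dispersive system

We consider pairs $u=(c,G)\in L^2(\mathbb R;\ell^2)\oplus L^2(\mathbb R^2;\ell^2)$. The same letters denote their Fourier transforms,
$$c(x)=\int e^{ipx}c(p)\,dp,\qquad G(x,x')=\iint e^{i(p-k)x+ikx'}G(p,k)\,dp\,dk,$$
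which we take to be smooth in $(p,k,\nu)$ and compactly supported. Write $G^{(r)}(x)=G(x,x+r)$, and define
$$Ju=\sigma(H)\Big(\int X^+(x,c(x))\Omega\,dx+\iint Y^+(x,G(x,x'))\psi_0(x')\,dx\,dx'\Big).$$

**Lemma 5.1.** *Let $B^*$ be a creation operator, and put $\Upsilon_G(x')=\int\mathbf Y(x,G(x,x'))\Omega\,dx$. Then $\|\Upsilon_G(x')\|\le C\|G(\cdot,x')\|$ and*
$$\Big\|\sigma(H)\Big(\iint Y^+(x,G(x,x'))B^*(x')\Omega\,dx\,dx'-\int B^*(x')\Upsilon_G(x')\,dx'\Big)\Big\|\le C\int\langle r\rangle^{-2}\|G^{(r)}\|\,dr.$$
*Moreover, $J$ is bounded.*

*Proof.* The first bound is Theorem 3.1(2). For the second, apply Lemma 4.3 to $A_r(\mathsf d)=[\mathbf Y(0,\mathsf d),B^*(r)]$ with $\mathsf T=C\langle r\rangle^{-3}$ and $R=\langle r\rangle$, and integrate over $r$. Taking $B=B_0$ and using the adjoint of (2.2) shows that $J$ is bounded. $\square$

Choose $0\le\tilde\zeta\in C_0^\infty(\mathbb R)$ equal to one on $\operatorname{supp}\zeta$. Suppressing the dependence on $\nu$, set
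$$\rho_1=\frac{\lambda\tilde\zeta(k)}{4\pi\omega_X(p)},\qquad\rho_2=\frac{\lambda Z\zeta(k)}{4\omega_m(k)\omega_Y(p-k)},$$
$$H_{\rm eff}\begin{pmatrix}c\\G\end{pmatrix}=\begin{pmatrix}\omega_X(p)c+v\,(c/2\omega_X)+w\int\rho_2G\,dk\\ (\omega_Y(p-k)+\omega_m(k))G+w\,(\rho_1c)\end{pmatrix}.$$

**Proposition 5.2.** *Let $c'=c/2\omega_X(p)$ and $G'=G/2\omega_Y(p-k)$. For all $R\ge1$,*
$$\begin{aligned}\|(HJ-JH_{\rm eff})u\|\le{}& CR^{1/2}\Big(\|\langle n\rangle^{-4/3}c'\|+\int\|\langle n\rangle^{-4/3}G'^{(r)}\|\,dr\Big)\\&+C_NR^{-N}\Big(\|c'\|+\int\|G'^{(r)}\|\,dr\Big).\end{aligned}$$

*Proof.* By (4.1), $HJu$ equals $J(\omega_Xc,(\omega_Y+\omega_m)G)$ plus
$$\sigma(H)\Big(\int I_X(x,c'(x))\Omega\,dx+\iint I_Y(x,G'(x,x+r))\psi_0(x+r)\,dx\,dr\Big).$$
Insert Lemma 4.2, translated by $x$.

The first integral yields the $X$ component $vc'$ and the two-particle component $\lambda(wc')(x)\delta_0(x-x')$. The Fourier transform of the latter is $\lambda wc'/2\pi$. It may be multiplied by $\tilde\zeta(k)$ without changing its image under $J$, which gives $w(\rho_1c)$.

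The second integral yields the $X$ component $w\int\rho_2G\,dk$, because
$$(\Omega|\phi(x)\psi_0(x'))=\int\frac{Z\zeta(k)}{2\omega_m(k)}e^{ik(x-x')}\frac{dk}{2\pi}.$$

Since $\psi_0(r)=B_0^*(r)\Omega$, both error vectors have the form required in Lemma 4.3, with $\mathsf T=C\langle n\rangle^{-4/3}$. Apply that lemma for each $r$ and integrate. $\square$

## 6. An adiabatic scattering channel

Let $\mathcal C=\{(p,\nu):|p|\le p_0,\ |\nu+\pi/2|\le1\}$, with $p_0\le1/10$. On $\mathcal C$ the flavour velocity $\xi=\partial_\nu\omega_X$ is strictly positive. The notation $O(t^{a+})$ means $O(t^{a+\epsilon})$ for every $\epsilon>0$.

Call $f_t=e^{-it\omega_X}\mathsf f_t$ a *packet* if $\mathsf f_t$ is supported in $(p,\nu)\in\mathcal C$ and in a fixed compact set of $k$, and $\|\partial^l\mathsf f_t\|\le C_lt^{|l|/2}$ for all derivatives in $(p,\nu,k)$. The variable $k$ may be absent.

**Lemma 6.1.** *Let $f_t$ be a packet.*

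1. *If $s\ge0$ and $|b^{(l)}(y)|\le C_l\langle y\rangle^{-s-l}$ for all $l$, then $\|(b(n)-b(t\xi))f_t\|=O(t^{-s-1/2})$.*
2. *If $|\partial_p\omega_X|\le v_0/2$ on $\mathcal C$, the part of $f_t$ in $|x'|\ge v_0t$ has norm $O(t^{-\infty})$.*

*Proof.* Take $\theta_0\in C_0^\infty((0,\infty))$ equal to one near $\xi(\mathcal C)$. Where $\theta_0(n/t)\ne1$, the phase $n\nu-t\omega_X$ is non-stationary, and each integration by parts in $\nu$ gains $t^{1/2}(|n|+t)^{-1}$. Thus $(1-\theta_0(n/t))f_t=O(t^{-\infty})$. The same argument with $x'=i(\partial_p+\partial_k)$ proves (2).

Write $b(y)\theta_0(y/t)=t^{-s}\int\hat b_t(\tau)e^{i\tau y/t}d\tau$, where $\hat b_t$ is bounded in $\mathcal S(\mathbb R)$. The operator $e^{i\tau n/t}$ translates $\nu$ by $\tau/t$. Taylor's formula gives $\|(e^{i\tau n/t}-e^{i\tau\xi})f_t\|\le C\langle\tau\rangle^2t^{-1/2}$, which proves (1). $\square$

Put
$$\mathsf e=\omega_Y(p-k)+\omega_m(k)-\omega_X(p).$$
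This function is strictly convex in $k$. Because $M_X=M_Y+m$, its minimum is exactly zero, attained at $k_*=mp/M_X$. This is where the tuning $m'=m$ is used.

**Proposition 6.2.** *Let $\chi\ne0$ be smooth and supported in the interior of $\mathcal C$. There is a pair of packets $u_t=(c_t,G_t)$ such that:*

1. *$\|HJu_t-iJ\dot u_t\|=O(t^{-10/9+})$.*
2. *As $t\to\infty$ in $T_-$, $\|G_t\|\to0$ and $|c_t|\to|\chi|$ uniformly. As $t\to\infty$ in $T_+$, $\|c_t\|\to0$.*
3. *$\sup_{p,\nu}\int|G_t|\,dk\to0$. For each $\epsilon>0$, the part of $G_t$ in $|k-k_*|\ge\epsilon$ tends to zero in norm.*

*Proof.* *The binding momentum.* Set
$$\gamma=w(t\xi),\qquad\beta=\frac{v(t\xi)}{2\omega_X},\qquad\rho=\rho_1\rho_2,\qquad\Gamma=\pi\rho(k_*)\sqrt{2/\mathsf e''(k_*)}>0.$$
Define $\kappa>0$ by
$$\kappa^2+\beta=\Gamma\gamma^2/\kappa. \tag{6.1}$$
Explicitly, $\kappa=(\Gamma\gamma^2)^{1/3}q(y)$, where $q(y)$ is the positive root of $q^3+yq=1$ and
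$$y=\frac{L(t\xi)\sin L(t\xi)}{2\omega_X\Gamma^{2/3}}.$$
The functions $q$ and $1/q$ are smooth, and they and their derivatives are polynomially bounded. Hence $\kappa=O(t^{-4/9+})$ and $\kappa^{-1}=O(t^{4/9+})$. Each application of $t\partial_t$, $\partial_p$ or $\partial_\nu$ to $\kappa$ costs a factor $O(t^{0+})$.

Let $\mathsf D=\mathsf e+\kappa^2$ and $S_l=\int\rho\,\mathsf D^{-l}dk$. On $\operatorname{supp}\tilde\zeta$, $\mathsf D$ is comparable to $(k-k_*)^2+\kappa^2$. Taylor expansion at $k_*$ gives, uniformly on $\mathcal C$,
$$S_1=\Gamma/\kappa+O(\log t),\qquad\gamma^2S_2=\frac{1+o(1)}{2q(y)^3}. \tag{6.2}$$

*The ansatz.* With $\dot\vartheta=\kappa^2$ and $\vartheta=0$ at a fixed initial time, define
$$u_t=e^{-it\omega_X+i\vartheta}(c^0,\,G^0+G^1),$$
$$c^0=\frac{\chi}{(1+\gamma^2S_2)^{1/2}},\qquad G^0=-\frac{\gamma\rho_1c^0}{\mathsf D},\qquad G^1=\frac{i\dot G^0}{\mathsf D}.$$
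We have $\|G^0\|^2\le C\int\gamma^2S_2|c^0|^2\,dp\,d\nu\le C$. On the amplitudes, each derivative in $(p,\nu,k)$ costs $O(t^{4/9+})$, and each derivative in $t$ costs $O(t^{-1+})$. Therefore
$$\|G^1\|=O(t^{-1/9+}),\qquad\|\dot G^1\|=O(t^{-10/9+}).$$
The derivatives of $\vartheta$ in $(p,\nu)$ are $O(t^{1/9+})$. So $c_t$ and $G_t$ are packets.

As $t\to\infty$ in $T_\pm$, we have $y\to\pm\infty$ uniformly on $\mathcal C$. By (6.2), $\gamma^2S_2$ tends to infinity in $T_+$ and to zero in $T_-$. This proves (2). Part (3) follows from $\gamma\to0$ and $\gamma/\kappa=O(t^{-2/9+})$.

*The effective equation.* By Lemma 6.1(1), replacing $w,v$ by $w(t\xi),v(t\xi)$ in $H_{\rm eff}u_t$ costs $O(t^{-7/6})$. After this replacement, the equation $i\dot u=H_{\rm eff}u$ for the amplitudes reads
$$i\dot c=(\kappa^2+\beta)c+\gamma\int\rho_2G\,dk,\qquad i\dot G=\mathsf DG+\gamma\rho_1c.$$
Our ansatz solves the second equation up to $i\dot G^1$. For the first, note that
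$$\int\rho_2G^0dk=-\gamma c^0S_1,\qquad\int\rho_2G^1dk=-i\big(\partial_t(\gamma c^0)S_2+\tfrac12\gamma c^0\dot S_2\big).$$
Its residual is thus
$$i(1+\gamma^2S_2)^{1/2}\,\partial_t\big((1+\gamma^2S_2)^{1/2}c^0\big)-(\kappa^2+\beta-\gamma^2S_1)c^0 .$$
The first term vanishes. The second is $O(\gamma^2\log t)=O(t^{-4/3+})$ by (6.1) and (6.2). Hence $\|H_{\rm eff}u_t-i\dot u_t\|=O(t^{-10/9+})$.

*The field theoretic error.* Apply Proposition 5.2 with $R=t^\epsilon$. Lemma 6.1(1) gives
$$\|\langle n\rangle^{-4/3}c_t'\|+\|\langle n\rangle^{-4/3}G_t'\|=O(t^{-4/3}).$$
Since $r=i\partial_k$, the region $|r|>t^{4/9+\epsilon}$ contributes $O(t^{-\infty})$ to the integrals over $r$. On the remaining interval the Cauchy–Schwarz inequality costs $O(t^{2/9+\epsilon/2})$. Thus $\|(HJ-JH_{\rm eff})u_t\|=O(t^{-10/9+})$. As $J$ is bounded, (1) follows. $\square$

## 7. Proof of Theorem 2.2 and Corollary 2.4

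*Proof of Theorem 2.2.* Take $\delta$ and $\lambda$ small depending on $\epsilon$. Choose $v_0,k_0>0$ such that $h_1>0$ on $[-v_0,v_0]$ and $F_{B_1}\ne0$ on $[-2k_0,2k_0]$. Choose $p_0$ small depending on $\epsilon$, and so that $|\partial_p\omega_X|\le v_0/2$ and $|k_*|\le k_0/2$ on $\mathcal C$. By Proposition 6.2(1) and Cook's argument, the limit
$$\Psi=\lim_{t\to\infty}e^{itH}Ju_t$$
exists. Put $\Psi_t=e^{-itH}\Psi$, so that $\Psi_t-Ju_t\to0$. We normalize $\Psi$ at the end.

*The spectrum of $\Psi$.* Let $\sigma_1\in C_0^\infty((0,E_1))$ be real, and consider the quadratic form
$$c\mapsto\|\sigma_1(H)X^+(c)\Omega\|^2-\big(c\,\big|\,\sigma_1(\omega_X)^2(2\omega_X)^{-1}c\big).$$
Write it as a double integral over $x,y$. By (4.3), the integrand is at most
$$C\big(|c(x)|_{2/3}\|c(y)\|+\|c(x)\|\,|c(y)|_{2/3}\big).$$
By the argument for (4.5), it is also at most $C\langle x-y\rangle^{-2}\|c(x)\|\|c(y)\|$. Since $\|\langle n\rangle^{-2/3}c_t\|\to0$, the form tends to zero on $c_t$.

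Let $t\to\infty$ in $T_-$ and use Proposition 6.2(2). Functions of $P$ act exactly on $c_t$. It follows that the distribution of $(H,P)$ in $\Psi$ is a positive multiple of the image of $|\chi|^2(2\omega_X)^{-1}dp\,d\nu$ under $(p,\nu)\mapsto(\omega_X,p)$. This map is a diffeomorphism on $\mathcal C$. Hence $\Psi\ne0$, its distribution is absolutely continuous, its energy lies in the stated interval, and $\sigma(H)\Psi=\Psi$.

*Times in $T_-$.* Let $B\in\mathcal L_0$ and $R,\epsilon'>0$. By (4.3) and Lemma 4.5, there is $C'$ such that
$$\|B(x)\sigma(H)X^+(0,\mathsf d)\Omega\|\le\epsilon'\|\mathsf d\|+C'|\mathsf d|_{2/3},\qquad|x|\le R.$$
Otherwise we would obtain an escaping sequence contradicting that lemma. For all $x$, the left side is $O(\langle x\rangle^{-2}\|\mathsf d\|)$ by (4.4) and $B\Omega=0$. Young's inequality gives
$$\Big(\int\|B(x)J(c_t,0)\|^2dx\Big)^{1/2}\le(2R\epsilon'+C/R)\|c_t\|+2RC'\|\langle n\rangle^{-2/3}c_t\|.$$
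Choosing first $R$ and then $\epsilon'$, we see that the left side tends to zero. In $T_-$ we have $\Psi_t-J(c_t,0)\to0$. By (2.2),
$$\|C_t(B,h)\Psi\|^2\le C\int\|B(x)\Psi_t\|^2dx\to0 .$$
This proves (1).

*Times in $T_+$.* Now $\Psi_t-J(0,G_t)\to0$. Take $\theta_1\in C_0^\infty((-2k_0,2k_0))$ equal to one on $[-k_0,k_0]$. By Proposition 6.2(3), we may replace $G_t$ by $\theta_1(k)G_t$. The function $\tilde G_t=\theta_1\zeta F_{B_1}^{-1}G_t$ is a packet, and by Lemma 4.4,
$$J(0,\theta_1G_t)=\sigma(H)\iint Y^+(x,\tilde G_t(x,x'))B_1^*(x')\Omega\,dx\,dx'.$$
Proposition 6.2(3) also gives $\sup_r\|\tilde G_t^{(r)}\|\to0$. Hence Lemma 5.1, Lemma 6.1(2) and (2.2) yield
$$\Psi_t=\sigma(H)\int_{|x'|\le v_0t}B_1^*(x')\Upsilon_{\tilde G_t}(x')\,dx'+o(1).$$
Take the scalar product with $\Psi_t$. Since $\|\tilde G_t\|$ is bounded,
$$\|\Psi\|^2\le C\Big(\int_{|x'|\le v_0t}\|B_1(x')\Psi_t\|^2dx'\Big)^{1/2}+o(1)\le C''(\Psi|C_t(B_1,h_1)\Psi)^{1/2}+o(1).$$
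This proves (2). $\square$

The vector $\Psi$ is odd under the symmetry $(Y,X)\mapsto(-Y,-X)$. This symmetry fixes the one-particle states, hence all Haag–Ruelle states. So $\Psi$ is orthogonal to the scattering states, which is the situation asked about in [DG12].

*Proof of Corollary 2.4.* (1) Tensor the theory with a free field of mass $m$; this preserves (2.1). Take $h_2\ge0$ with support disjoint from that of $h_1$. In the second factor choose a creation operator $B_2^*$ and a one-particle vector $\psi$ of bounded energy, such that $(\psi|C_t(B_2,h_2)\psi)$ has a positive limit [AH67]. The expectation of the product of detectors in $\Psi\otimes\psi$ factorizes, so it has no limit.

(2) Tensor instead with a free field of mass $m/2$, with vacuum $\Omega'$. The spectrum becomes $\{0\}\cup H_{m/2}\cup G_m$. Choose $B_1^*$ with transfer close to $(m,0)$, and a creation operator $b^*$ of the free field with transfer close to $(m/2,0)$ and $b^*\Omega'\ne0$. Put $B=B_1\otimes b^*+1\otimes b$. Then $B^*$ is a creation operator for the mass $m/2$. The expectation of $C_t(B,h_1)$ in $\Psi\otimes\Omega'$ equals $\|b^*\Omega'\|^2(\Psi|C_t(B_1,h_1)\Psi)$, which has no limit. $\square$

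## Appendix A. A dimension-free Hessian bound

Let $\mathfrak h$ be a finite-dimensional real Hilbert space and $\omega\ge1$. Let $\mathbb P_0$ be the law of the stationary solution of $d\varphi=-\omega\varphi\,dt+d\mathsf b$, where $\mathsf b$ is Brownian motion. Write $\alpha_r=e^{-r\omega}\alpha$, and let $\mathcal A$ be the set of $\alpha\in\mathfrak h_{\mathbb C}$ with $\|\alpha_r\|^2\le e^{-r}/2r$ for all $r>0$. The Wick exponentials are
$$\mathcal E_\alpha(\varphi)=\exp\big(i\alpha\cdot\varphi+\tfrac14\alpha\cdot\omega^{-1}\alpha\big).$$

Let $V_t=\int\mathcal E_\alpha\,\mathsf c_t(d\alpha)$ be real, with $\mathbb E_0V_t=0$. We assume that the measures $\mathsf c_t$ are uniformly finite, vanish for large $|t|$, are carried by a bounded set of real elements of $\mathcal A$, and satisfy
$$\int(\alpha\cdot f)^2|\mathsf c_t|(d\alpha)\le\epsilon\|f\|^2 .$$
Put $V=\int V_t(\varphi_t)dt$ and
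$$\mathsf u_t(\varphi)=-\log\mathbb E_0\Big[e^{-\int_t^\infty V_s(\varphi_s)ds}\,\Big|\,\varphi_t=\varphi\Big].$$
This function is smooth in $\varphi$ with bounded derivatives. Under the probability measure $\mathbb P$ proportional to $e^{-V}\mathbb P_0$, the process solves
$$d\varphi=-(\omega\varphi+\nabla\mathsf u_t)\,dt+d\mathsf b, \tag{A.1}$$
with a new Brownian motion $\mathsf b$.

**Proposition A.1.** *There are absolute constants $C,\epsilon_1>0$ such that for $\epsilon\le\epsilon_1$:*

1. *$\|\nabla^2\mathsf u_t\|\le C\epsilon\le1/2$;*
2. *if $\mathbb E\varphi_s=0$, then $|\mathbb E\,\mathcal E_\alpha(\varphi_s)|\le C$ for all $\alpha\in\mathcal A$;*
3. *$\mathbb E_0e^{\pm4V}\le C\exp(C\,\mathbb E_0V^2)$.*

For a time-independent potential, (1) and (2) carry over to the ground state on removing the time cutoff.

*Proof.* Put $W_t=\nabla^2\mathsf u_t$ and
$$\Lambda(\tau)=\exp\Big(\tfrac12\int_\tau^\infty\frac{e^{-y}}{2y}\,dy\Big)\le C(1+\tau^{-1/4}).$$
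Suppose that $\|W_s\|\le1/2$ everywhere for $s\ge t$. Let $t\le r\le s$ and $\tau=s-r$. The Jacobian $\mathsf J=\partial\varphi_s/\partial\varphi_r$ of (A.1) satisfies $\|\mathsf J\|\le e^{-\tau/2}$. For $\alpha\in\mathcal A$, Duhamel's formula gives
$$\|\mathsf J^T\alpha-\alpha_\tau\|\le\tfrac12\int_0^\tau e^{-(\tau-y)/2}\|\alpha_y\|\,dy\le(\tau/2)^{1/2}e^{-\tau/2}.$$
The martingale $M_r=\mathbb E[\alpha\cdot\varphi_s|\varphi_r]$ satisfies $dM_r=\beta_r\cdot d\mathsf b_r$, with $\beta_r=\mathbb E[\mathsf J^T\alpha|\varphi_r]$. Hence both $\beta_r\cdot\beta_r-\alpha_\tau\cdot\alpha_\tau$ and $\|\beta_r\|^2-\|\alpha_\tau\|^2$ are bounded in modulus by $(1+\tau)e^{-\tau}$.

Define
$$N_r=\exp\Big(iM_r+\tfrac12\int_\tau^\infty\alpha_y\cdot\alpha_y\,dy\Big).$$
Then $N_s=\mathcal E_\alpha(\varphi_s)$, and by Itô's formula
$$dN_r=iN_r\,dM_r+\tfrac12N_r(\alpha_\tau\cdot\alpha_\tau-\beta_r\cdot\beta_r)\,dr. \tag{A.2}$$
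For real $\alpha$ we have $|N_r|\le\Lambda(\tau)$. Therefore
$$\big|\mathbb E[\mathcal E_\alpha(\varphi_s)|\varphi_t]\big|\le C(1+(s-t)^{-1/4}). \tag{A.3}$$

(1) The function $\mathsf u$ solves
$$\partial_t\mathsf u+\tfrac12\Delta\mathsf u-\omega\varphi\cdot\nabla\mathsf u-\tfrac12\|\nabla\mathsf u\|^2+V_t=0.$$
Differentiating twice and integrating along (A.1), we obtain
$$W_t=\int_t^\infty e^{-(s-t)\omega}\,\mathbb E\big[\nabla^2V_s-W_s^2\,\big|\,\varphi_t\big]\,e^{-(s-t)\omega}\,ds .$$
By (A.3) and the hypothesis on $\mathsf c_s$,
$$\|W_t\|\le C\epsilon+\tfrac12\sup_{s\ge t}\|W_s\|^2 .$$
Since $W_t=0$ for large $t$, a continuity argument backwards in time proves (1).

(2) By (1), the preceding estimates hold for all $r\le s$, and $M_r\to0$ as $r\to-\infty$. The bound on $\|\beta_r\|^2$ gives $\mathbb Ee^{-\operatorname{Im}M_r}\le C\Lambda(\tau)$. Hence $\mathbb E|N_r|\le C\Lambda(\tau)^2$, which is integrable at $\tau=0$. Take expectations in (A.2) and integrate from $-\infty$ to $s$.

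(3) Let
$$\mathsf u^0_t=\int_t^\infty\mathbb E_0[V_s|\varphi_t]\,ds=\int_t^\infty\!\!\int\mathcal E_{\alpha_{s-t}}\,\mathsf c_s(d\alpha)\,ds.$$
Then $\|\nabla^2\mathsf u^0_t\|\le\epsilon\int_0^\infty e^{-2r}\Lambda(r)\,dr\le C\epsilon$. Under $\mathbb P_0$, Itô's formula gives $V=\int\nabla\mathsf u^0_t\cdot d\mathsf b_t$. The random variable
$$\mathcal N=\Big(\int\|\nabla\mathsf u_t^0(\varphi_t)\|^2dt\Big)^{1/2}$$
is a $C\epsilon$-Lipschitz function of the noise, and $\mathbb E_0\mathcal N^2=\mathbb E_0V^2$. The exponential martingale and the Cauchy–Schwarz inequality give $\mathbb E_0e^{\pm4V}\le(\mathbb E_0e^{32\mathcal N^2})^{1/2}$. For small $\epsilon$, Gaussian concentration bounds the right side by $C\exp(C\,\mathbb E_0\mathcal N^2)$. $\square$
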